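# Sharp Hausdorff Lie theorems and Hausdorff symplectic groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo and López Garcia proved Hausdorff versions of Lie's first two theorems for Lie algebroids. We identify the optimal local hypothesis for the second theorem and for uniqueness in the first: unique continuation for a linear differential equation. Under this hypothesis we also prove a Hausdorff Lie 3. Their application to Poisson manifolds asserts that a Hausdorff integration yields a Hausdorff symplectic groupoid. We show that this is false, and determine the coranks in which it holds. We also disprove their conjecture on Hausdorff complete symplectic realizations. In the real-analytic category we prove both statements, the second for realizations with connected fibres.

## 1. Introduction

Base manifolds and source fibres are Hausdorff, but manifolds of arrows need not be. An *integration* of a Lie algebroid $A\to M$ is a source-connected Lie groupoid with an identification of its algebroid with $A$. One integration *covers* another if there is a morphism between them inducing $\mathrm{id}_A$. We write $\tilde G$ for the source-simply connected integration. A Hausdorff integration is *universal* if it covers all Hausdorff integrations.

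### Previous results

The best general results I know are those of del Hoyo and López Garcia [dHL].

* **Lie 1.** Every Hausdorff integration $G$ has a maximal Hausdorff cover $\hat G$ (Theorem 4.2). If $A$ is a foliation, $\hat G$ is universal (Corollary 6.6).
* **Lie 2.** Let $H$ be Hausdorff. A morphism $A\to\mathrm{Lie}(H)$ integrates to $\hat G\to H$ if an associated foliation inside $G\times H$ has no holonomy (Theorem 6.3), or if $H$ has discrete isotropy (Theorem 6.5).
* **Lie 3**, the existence of a Hausdorff integration, is left open.

For a Poisson manifold $(M,\pi)$ consider three properties:

* **(I)** $T^*M$ has a Hausdorff integration.
* **(S)** $M$ has a Hausdorff symplectic groupoid.
* **(R)** $M$ has a Hausdorff complete symplectic realization.

Property (S) implies the other two. Theorem 7.6 and Corollary 7.7 of [dHL] assert that $\hat G$ is always symplectic, so that (I) implies (S) and (R). The authors conjecture that (R) implies (S).

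A complete realization is known to give a Hausdorff integration if its orbit foliation is simple with simply connected leaves (Crainic–Fernandes [CF2, Theorem 3]), or more generally has no vanishing cycles (Álvarez [Al]). Gualtieri and Li [GL] classified the Hausdorff integrations of proper log symplectic manifolds.

### New results

Let $\varphi:A\to B$ be an algebroid morphism over $f:M\to N$. A section $\zeta$ of $f^*B$ over an open set $U\subset M$ is *centralizing* if
$$A|_U\times\mathbb R\to B,\qquad (a,r)\mapsto\varphi(a)+r\zeta$$
is an algebroid morphism, where $\mathbb R$ is the abelian Lie algebra. In a frame of $B$ with structure functions $c_{ij}^k$, this means that for all $a\in A|_U$
$$\rho_B(\zeta)=0,\qquad \rho_A(a)\zeta^k+\sum_{i,j}(c^k_{ij}\circ f)\,\varphi^i(a)\,\zeta^j=0. \tag{1}$$

Call $\varphi$ **rigid** if a centralizing section with connected domain that vanishes on a nonempty open set vanishes identically. Equivalently, the interior of the zero set of each centralizing section is closed in its domain. This is a local condition. Call $A$ rigid if $\mathrm{id}_A$ is.

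Every morphism into a foliation is rigid. So is every algebroid whose isotropy algebras are centreless on a dense set, and every morphism out of the cotangent algebroid of a log symplectic manifold (Proposition 1).

**Theorem A (Lie 1 and Lie 2).** *Let $G$ be a Hausdorff integration of $A$, let $H$ be a Hausdorff Lie groupoid, and let $\varphi:A\to\mathrm{Lie}(H)$ be a morphism.*

1. *If $\varphi$ is rigid, it integrates uniquely to a morphism $\hat G\to H$.*
2. *If $A$ is rigid, $\hat G$ is universal, and hence independent of $G$.*

*For open $M'\subset M\times\mathbb R^2$, put $A'=(A\times T\mathbb R^2)|_{M'}$, and let $G'$ be the source-connected component of $(G\times\mathrm{Pair}(\mathbb R^2))|_{M'}$.*

3. *If $\varphi$ is not rigid, then for some $M'$ there is a morphism $A'\to\mathrm{Lie}(H)$, locally conjugate to $\varphi\circ\mathrm{pr}_1$, that does not integrate to $\widehat{G'}$.*
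4. *$A$ is rigid if and only if every $A'$ has a universal Hausdorff integration.*

Here conjugation means replacing a local integration $\Phi$ by $g\mapsto b(tg)\Phi(g)b(sg)^{-1}$, for a smooth map $b$ into $H$. By part 3, rigidity is the weakest sufficient condition on $\varphi$ that is local, invariant under conjugation, and stable under product with $T\mathbb R^2$.

For a morphism $\Phi:\tilde G\to H$ over $f$, call a smooth map $c:U\to H$ *$\Phi$-central* if $sc=tc=f$ and
$$\Phi(g)\,c(sg)=c(tg)\,\Phi(g)$$
for all $g$ in a neighbourhood of the units of $U$. For $\Phi=\mathrm{id}$ we speak of *central sections* of $\tilde G$. Their germs form a sheaf of groups, with étalé space $\mathcal Z\to M$ and evaluation map $\mathrm{ev}:\mathcal Z\to\tilde G$.

Let $\mathcal V\subset\mathcal Z$ be the smallest open and closed wide subgroupoid. Explicitly, $\mathcal V=\bigcup_n\mathcal V_n$, where $\mathcal V_0$ consists of the units and $\mathcal V_{n+1}$ is the union of the components of $\mathcal Z$ that meet $\mathcal V_n\mathcal V_n^{-1}$. It depends only on $A$.

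**Theorem B (Lie 3).** *A rigid integrable algebroid has a Hausdorff integration if and only if $\mathrm{ev}:\mathcal V\to\tilde G$ is a closed topological embedding. In that case $\tilde G/\mathrm{ev}(\mathcal V)$ is the universal one.*

*If $\mathrm{id}_A$ has no nonzero local centralizing sections, then $\mathrm{ev}$ embeds $\mathcal Z$ in $\tilde G$, and the criterion becomes $\overline{\mathcal V}\subset\mathcal Z$. For a foliation it says that every loop in $\overline{\mathcal V}$ has trivial holonomy.*

**Theorem C (counterexamples).**

1. *There is a regular Poisson 4-manifold that satisfies (I), even with a proper groupoid, but neither (R) nor (S). Thus Theorem 7.6 and Corollary 7.7 of [dHL] are false.*
2. *There is a regular Poisson 3-manifold that satisfies (R), with connected fibres, but neither (I) nor (S). Thus the conjecture of [dHL] is false.*

**Theorem D (the corrected statement).** *Let $G$ be an integration of $T^*M$. Suppose that at each point $x$ of a dense set, either $\dim\ker\pi_x^\sharp\le1$ or $H^1(s_G^{-1}(x);\mathbb R)=0$. Then $G$ and all its covers are symplectic groupoids.*

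*In particular, (I) implies (S) when the corank is at most one on a dense set. For every rank $2k\ge2$ and corank $q\ge2$, this implication fails for some regular Poisson manifold.*

**Theorem E (the analytic case).** *In this statement all manifolds, algebroids, groupoids, forms and maps are real-analytic.*

1. *If $G$ is a Hausdorff integration of $A$, then $\hat G$ is analytic, and every morphism $A\to\mathrm{Lie}(H)$ with $H$ Hausdorff integrates to $\hat G\to H$. Hence $\hat G$ is universal among analytic Hausdorff integrations.*
2. *An algebroid has a Hausdorff integration if and only if it has a complete, infinitesimally free action on a surjective submersion $S\to M$ with connected fibres and $S$ Hausdorff.*
3. *For a Poisson manifold, (I), (S), and (R) with connected fibres are equivalent, and $\hat G$ is symplectic.*

Connectedness of the fibres cannot be dropped (Remark 7). Lie 3 for smooth algebroids that are not rigid is not solved here.

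## 2. Standard facts

**(F1)** Every morphism $A\to\mathrm{Lie}(H)$ integrates uniquely to a morphism $\tilde G\to H$ [MX, MM].

**(F2)** Call $K\subset\tilde G$ a *kernel* if it is a wide, normal, embedded subgroupoid of the isotropy and $s|_K$ is a local diffeomorphism. The integrations of $A$ are exactly the quotients $G=\tilde G/K$ by kernels. The projection is a local diffeomorphism, and $K_x\cong\pi_1(s_G^{-1}(x))$. A Lie groupoid is Hausdorff if and only if its units are closed. So $G$ is Hausdorff if and only if $K$ is closed. See [GL] and [dHL, §2].

**(F3)** An $A$-path is the right logarithmic derivative of a unique path in a source fibre of $G$ starting at a unit. The endpoint is its *development*. Development is continuous in smooth families and commutes with morphisms. If $j:T\mathbb R^2\to A$ is a morphism and $\gamma$ is a loop, then $j(\dot\gamma)$ develops to a unit, because $j$ integrates to the pair groupoid.

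**(F4)** We put $X_f=\pi^\sharp df$, with $i_{X_f}\omega=df$ in the symplectic case. The bracket of $T^*M$ is $[\alpha,\beta]=L_{\pi^\sharp\alpha}\beta-i_{\pi^\sharp\beta}d\alpha$. If $T^*M$ is integrable, $\tilde G$ has a multiplicative symplectic form with Lagrangian units and $i_{\alpha^R}\omega=t^*\alpha$ [MX, CF1]. Here $\alpha^R$ is the right-invariant vector field of $\alpha$.

A *symplectic realization* is a Poisson surjective submersion $\mu:(S,\omega)\to M$. It is *complete* if $X_{\mu^*f}$ is complete whenever $X_f$ is. The target map of a symplectic groupoid is an example.

**(F5)** An action $\alpha\mapsto\alpha_S$ of $A$ on a surjective submersion $\mu:S\to M$ is *complete* if $\alpha_S$ is complete whenever $\rho(\alpha)$ is. It is *infinitesimally free* if $\mu^*A\to TS$ is injective. If $A$ has such an action with $S$ Hausdorff, then $A$ is integrable and the action integrates to $\tilde G$. A complete symplectic realization carries such an action of $T^*M$, given by $i_{\alpha_S}\omega=\mu^*\alpha$. See [CF1, Theorem 8 and its proof] and [Al].

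Throughout, angles $\vartheta$ take values in $\mathbb R/\mathbb Z$.

## 3. Rigidity and the Lie theorems

**Proposition 1.** *A morphism $\varphi:A\to B$ is rigid in each of the following cases.*

* (a) *For $x$ in a dense set, $\varphi(\ker\rho_{A,x})$ has zero centralizer in $\ker\rho_{B,f(x)}$.*
* (b) *$\rho_A$ is onto outside a closed submanifold of codimension at least two.*
* (c) *$\rho_A$ is onto outside a closed hypersurface $Z$, and near each point of $Z$ there are coordinates in which $Z=\{x_1=0\}$ and $x_1\partial_{x_1}$ is the anchor of a local section.*

*Proof.* Let $\zeta$ be centralizing.

(a) For $a\in\ker\rho_A$, equation (1) says $[\varphi(a),\zeta]=0$. So $\zeta$ vanishes on a dense set, hence everywhere.

(b) Where $\rho_A$ is onto, (1) gives a homogeneous linear ODE for $\zeta$ along every path. Removing the submanifold from a connected open set leaves a connected dense subset.

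(c) By the argument for (b), it suffices to consider a coordinate box around a point of $Z$ such that $\zeta$ vanishes on one half of it. Then $\zeta$ is flat along $Z$. By (1), $|x_1\partial_{x_1}\zeta|\le C|\zeta|$. Gronwall's inequality gives $|\zeta(x_1,x')|\le\varepsilon^{-C}|\zeta(\varepsilon x_1,x')|$ for $0<\varepsilon<1$, and the right side tends to zero with $\varepsilon$. ∎

Case (c) includes log symplectic manifolds, by their local normal form.

For a kernel $K$ and $k\in K$, write $\sigma_k$ for the germ of the section of $K\to M$ through $k$. Then $\sigma_{kk'}=\sigma_k\sigma_{k'}$.

**Lemma 2.** *Local sections of a kernel $K$ are central. If $K$ is closed, the closed kernels contained in $K$ are exactly its open and closed wide subgroupoids.*

*Proof.* The image of a section $\sigma:U\to K$ is open in $K$. The continuous map $g\mapsto g\sigma(sg)g^{-1}\in K$ sends the units of $U$ into $\sigma(U)$. It therefore sends a neighbourhood of them into $\sigma(U)$, which is centrality.

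A kernel inside $K$ is open in $K$, since both are étale over $M$. Conversely, let $K'\subset K$ be an open and closed wide subgroupoid. For $k\in K'_x$, the map $g\mapsto gkg^{-1}$ sends the connected fibre $s^{-1}(x)$ into $K$, hence into $K'$. So $K'$ is normal. ∎

As in [dHL], for Hausdorff $G=\tilde G/K$ we thus have $\hat G=\tilde G/\hat K$, where $\hat K$ is the smallest open and closed wide subgroupoid of $K$.

The next lemma connects central maps with equation (1). Its first step is a simple form of Yorke's lower bound for periods [Y].

**Lemma 3.** *Let $\Phi:\tilde G\to H$ integrate $\varphi:A\to B$, with $H$ not necessarily Hausdorff. Each unit of $H$ has an open neighbourhood $W$ with an open embedding $\log:W\to B$ such that:*

* *$\log h=0$ if and only if $h$ is a unit;*
* *$\log c$ is centralizing for every $\Phi$-central map $c$ with values in $W$.*

*Proof.* Choose coordinates and a frame $e_i$ of $B$ near the given point of $N$, and put $e_v=\sum v^ie_i$. Let $E(y,v)$ be the time-one flow of $e_v^R$ starting at $1_y$. For small balls $O$ around the point and $D$ around $0$, the map $E$ is a diffeomorphism from $O\times D$ onto an open set $W$. Define $\log E(y,v)=e_v(y)$. The first property follows from $E(y,0)=1_y$.

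Shrink $O$ and $D$ so that the trajectories $\gamma:[0,1]\to N$ of $\rho(e_v)$ starting in $O$ stay in a fixed ball, on which the derivative of $\rho(e_v)$ has norm at most $1/2$.

Suppose $h=E(y,v)$ has equal source and target. Then $\gamma$ is closed, so $\dot\gamma$ has mean zero, and
$$\max|\dot\gamma|\le\max|\ddot\gamma|\le\tfrac12\max|\dot\gamma|.$$
Thus $\gamma$ is constant. Hence $\log h$ lies in the isotropy algebra at $y$, and $h=\exp(\log h)$ in the isotropy group.

Now let $c:U\to W$ be $\Phi$-central and put $\zeta=\log c$. For $g$ near the units,
$$\exp\big(\mathrm{Ad}_{\Phi(g)}\zeta(sg)\big)=\exp\zeta(tg).$$
The vector
$$\mathrm{Ad}_{\Phi(g)}\zeta(sg)=\tfrac{d}{dr}\big|_{0}\,\Phi(g)\exp(r\zeta(sg))\Phi(g)^{-1}$$
depends smoothly on $g$ and equals $\zeta$ on the units. So it lies in the open set $\log W$ for $g$ near the units. Injectivity of $E$ then gives $\mathrm{Ad}_{\Phi(g)}\zeta(sg)=\zeta(tg)$.

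The arrows satisfying this identity form a subgroupoid. It therefore holds on the whole source-connected component $G_U$ of $\tilde G|_U$. Consequently
$$G_U\times\mathbb R\to H,\qquad(g,r)\mapsto\Phi(g)\exp(r\zeta(sg))$$
is a Lie groupoid morphism. Its derivative is $(a,r)\mapsto\varphi(a)+r\zeta$. ∎

**Corollary 4.** *Let $\varphi$ be rigid and $c$ be $\Phi$-central. Suppose that $c(x)$ is a unit, and that every neighbourhood of $x$ contains a nonempty open set on which $c$ is unit-valued. Then $c$ is unit-valued near $x$.*

*Proof.* Apply rigidity to $\log c$ on a small connected neighbourhood of $x$. ∎

### Proof of Theorem A

**Part 1.** Write $G=\tilde G/K$, and let $\Phi:\tilde G\to H$ integrate $\varphi$. Put
$$K^\Phi=\{k\in K:\ \Phi\circ\sigma_k\text{ is unit-valued near }s(k)\}.$$
This is an open wide subgroupoid of $K$.

Let $k$ lie in its closure. Since $H$ is Hausdorff, $\Phi(k)$ is a unit. The map $\Phi\circ\sigma_k$ is $\Phi$-central by Lemma 2, so Corollary 4 gives $k\in K^\Phi$. Thus $K^\Phi$ is also closed, and so contains $\hat K$. Hence $\Phi$ descends to $\hat G$. Uniqueness follows from (F1).

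**Part 2.** Apply part 1 to $\mathrm{id}_A$, with $H$ any Hausdorff integration.

**Part 3.** We generalize [dHL, Example 6.2]. Choose a centralizing section $\zeta$ on $U$ such that the interior $V$ of its zero set is not closed in $U$. Take $x_0\in(U\cap\overline V)\setminus V$. Then $\zeta(x_0)=0$, but $\zeta$ does not vanish identically near $x_0$. Put
$$M'=\big(U\times(\mathbb R^2\setminus0)\big)\cup\big(V\times\mathbb R^2\big),\qquad \varphi'(a,w)=\varphi(a)+d\vartheta(w)\,\zeta.$$

On the first open set, $\varphi'$ is a morphism because $\zeta$ is centralizing and $d\vartheta$ is closed. There it is locally conjugate to $\varphi\circ\mathrm{pr}_1$ by $b=\exp(\vartheta\zeta)$, using local real lifts of $\vartheta$. Over the second open set it extends as $\varphi\circ\mathrm{pr}_1$.

Let $\gamma$ parametrize the unit circle with $d\vartheta(\dot\gamma)=1$. For $x\in U$, let $\ell(x)\in\widehat{G'}$ be the development of $(0_x,\dot\gamma)$. It lies in the kernel of $\widehat{G'}\to G'$, in which the units are open and closed. By (F3), $\ell(x)$ is a unit for $x\in V$. So it is a unit for all $x$ near $x_0$.

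An integration of $\varphi'$ would send $\ell(x)$ to $\exp\zeta(x)$. This is not a unit when $x$ is near $x_0$ and $\zeta(x)\ne0$, a contradiction.

**Part 4.** By (1), centralizing sections for $\mathrm{id}_{A'}$ are locally pullbacks of centralizing sections for $\mathrm{id}_A$. So if $A$ is rigid, then $A'$ is rigid and part 2 applies.

If $A$ is not rigid, apply part 3 with $\varphi=\mathrm{id}_A$ and $H=G$. The map $(\varphi',\mathrm{pr}_2)$ is an automorphism of $A'$ over the identity. Using it as the identification $A'\to\mathrm{Lie}(G')$ gives a second Hausdorff integration $G''$.

A universal Hausdorff integration would cover both $G'$ and $G''$, and would itself be covered by $\widehat{G'}$. The composite $\widehat{G'}\to G''\to G$ would then integrate $\varphi'$, which is impossible. ∎

### Proof of Theorem B

**Necessity.** Let $K$ be a closed kernel. By Lemma 2, $j(k)=\sigma_k$ identifies $K$ with an open wide subgroupoid of $\mathcal Z$. We show that $j(K)$ is closed.

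Suppose the germ at $x$ of a central section $\sigma$ lies in the closure of $j(K)$. Then $\sigma$ takes values in $K$ on open sets accumulating at $x$. Since $K$ is closed, $k=\sigma(x)$ lies in $K$. Since $K$ is embedded, $\sigma(y)=\sigma_k(y)$ whenever $y$ is near $x$ and $\sigma(y)\in K$. Corollary 4, applied to $\sigma\sigma_k^{-1}$, shows that $\sigma=\sigma_k$ near $x$.

So $j(K)$ is open and closed. It follows that $\mathcal V=j(\hat K)$, and $\mathrm{ev}$ maps $\mathcal V$ homeomorphically onto the closed set $\hat K$. Together with Theorem A(2), this also identifies the universal integration.

**Sufficiency.** The map $\mathrm{ev}$ is an immersion, since $s\circ\mathrm{ev}$ is a local diffeomorphism. If it is a closed embedding on $\mathcal V$, then $K=\mathrm{ev}(\mathcal V)$ is a closed embedded wide subgroupoid of the isotropy, étale over $M$.

It remains to prove normality. For $k\in K_x$, the set
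$$T=\{g\in s^{-1}(x):gkg^{-1}\in K\}$$
is closed and contains $1_x$. It is open because each point of $K$ lies on a central section with values in $K$. So $T=s^{-1}(x)$, and $K$ is a closed kernel.

**The last assertions.** Suppose all centralizing sections vanish. Let $\sigma$ be a central section near $x$, and take $W\ni1_x$ from Lemma 3. If $\tau$ is another central section and $\tau(y)\sigma(y)^{-1}\in W$, then $\tau=\sigma$ near $y$ by that lemma. Hence the preimage under $\mathrm{ev}$ of the open neighbourhood $\{g:g\,\sigma(sg)^{-1}\in W\}$ of $\sigma(x)$ consists of germs of $\sigma$. So $\mathrm{ev}$ is an embedding.

Since $\mathcal V$ is closed in $\mathcal Z$, it is closed in $\tilde G$ exactly when $\overline{\mathcal V}\subset\mathcal Z$.

For a foliation, a loop lying on a local section of the isotropy has trivial holonomy. Conversely, the loops with trivial holonomy form the kernel of the holonomy groupoid, so they lie in $\mathcal Z$ by Lemma 2. ∎

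## 4. Proof of Theorem C

Let $M$ be a regular Poisson manifold with symplectic foliation $F$. Let $\Omega$ be a 2-form restricting to the symplectic forms of the leaves. For $X,Y\in\Gamma(F)$ we have $\pi^\sharp(i_X\Omega)=X$, and Cartan's formulas give
$$[i_X\Omega,i_Y\Omega]=i_{[X,Y]}\Omega+i_Yi_X\,d\Omega. \tag{2}$$

### 4.1. Property (I) does not imply (R)

**Data on the plane.** Let $(u,v)$ be coordinates on $\mathbb R^2$. Choose a nonzero smooth $\psi\ge0$ with compact support in $(1,2)$. Choose a smooth $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put
$$a(u)=1+\int_0^u\sum_{n\ge1}2^{-n^2}\psi(2^nr)\,dr,\qquad g(u,v)=\sum_{n\ge1}2^{-n^2}\psi(2^nu)\chi(2^nv),\qquad\theta=g\,du.$$
The series converge uniformly with all derivatives, and $a\ge1$. Define
$$V_-=\operatorname{int}\{\theta=0\},\qquad V_+=\operatorname{int}\{\theta=da\},\qquad V=V_-\cup V_+.$$
Then $d\theta=0$ on $V$.

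The rectangles $D_n=[2^{-n},2^{1-n}]\times[-2^{1-n},2^{1-n}]$ shrink to the origin. Near the bottom and the vertical sides of $D_n$ we have $\theta=0$. Near the top we have $\theta=da$. Therefore
$$\partial D_n\subset V,\qquad \int_{D_n}d\theta=-2^{-n^2-n}\int\psi\ne0. \tag{3}$$

**The Poisson manifold.** On $S^2$, let $h\in[0,1]$ be the normalized height and $\vartheta$ the longitude. Let $P_-$ and $P_+$ be the poles $h=0$ and $h=1$. The form $dh\wedge d\vartheta$ is an area form. The form $h\,d\vartheta$ is smooth at $P_-$, and $(h-1)d\vartheta$ is smooth at $P_+$.

Let $M\subset S^2\times\mathbb R^2$ be the open set obtained by deleting
$$\{P_-\}\times(\mathbb R^2\setminus V_-)\quad\text{and}\quad\{P_+\}\times(\mathbb R^2\setminus V_+).$$
The projection $p:M\to\mathbb R^2$ has connected fibres. Give $M$ the Poisson structure whose leaves are these fibres, with symplectic forms $a\,dh\wedge d\vartheta$.

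Put $\alpha=d(ah)-\theta$. Then $\pi^\sharp\alpha=-\partial_\vartheta$. Also, $\alpha$ vanishes at every pole that belongs to $M$, by the definition of $V_\pm$.

**A Hausdorff integration.** Let $\Omega=\alpha\wedge d\vartheta$. It equals $d(ah\,d\vartheta)$ over $V_-$ and $d(a(h-1)d\vartheta)$ over $V_+$. So it extends smoothly to $M$, and it restricts to the leafwise symplectic forms.

Away from the poles, $d\Omega=-d\theta\wedge d\vartheta$. Thus $i_Yi_Xd\Omega=0$ for $X,Y\in F$, and by continuity this holds everywhere.

The forms $du$ and $dv$ have zero anchor and zero bracket with every section. By (2), the map
$$F\times\mathbb R^2\to T^*M,\qquad(X,c_1,c_2)\mapsto i_X\Omega+c_1du+c_2dv$$
is an isomorphism from the product of $F$ with an abelian Lie algebra. So $T^*M$ is integrated by the Hausdorff, proper, source-connected groupoid
$$(M\times_{\mathbb R^2}M)\times\mathbb T^2.$$

**No Hausdorff complete realization.** Suppose $\mu:(S,\omega)\to M$ is one, and put $\nu=p\circ\mu$. Define $Y$ by $i_Y\omega=\mu^*\alpha$, so that
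$$Y=X_{\mu^*(ah)}-(\nu^*g)\,X_{\mu^*u}.$$
The two Hamiltonian fields are complete, since $X_{ah}=-\partial_\vartheta$ and $X_u=0$ are complete. They commute and are tangent to the fibres of $\nu$, on which $\nu^*g$ is constant. So $Y$ is complete.

Let $\Xi$ be its time-one flow. The field $Y$ covers a rotation of period one, and $L_Y\omega=-\nu^*d\theta$. Hence
$$\mu\circ\Xi=\mu,\qquad\Xi^*\omega=\omega-\nu^*d\theta. \tag{4}$$

We claim that $\Xi$ is the identity on $\nu^{-1}(V)$. On this set $\Xi$ is symplectic and preserves $\mu$. It therefore commutes with the flows of $X_{\mu^*f}$ for $f\in C_c^\infty(M)$. These flows are complete, and the underlying flows on $M$ act transitively on each leaf. Each leaf over $V$ contains a pole. So every point of $\nu^{-1}(V)$ can be moved by these flows to a point above a pole. There $Y=0$, so that point is fixed by $\Xi$. This proves the claim.

Choose a local section $\tau$ of $\nu$ near the origin. The origin lies in $\overline V$ and $S$ is Hausdorff, so $\Xi$ fixes $\tau(0)$. Choose a ball around $\tau(0)$ on which $\omega$ is exact.

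For large $n$, both $\tau$ and $\Xi\circ\tau$ map $D_n$ into this ball, and they agree on $\partial D_n$. Stokes' theorem and (4) give
$$0=\int_{D_n}\big((\Xi\circ\tau)^*\omega-\tau^*\omega\big)=-\int_{D_n}d\theta.$$
This contradicts (3). So (R) fails, and therefore (S) fails. ∎

**Remark 5.** The proof of [dHL, Theorem 7.6] computes the holonomy of a foliation using the fibres of a projection to $TG$ as transversals. If $\dim M=n$, the foliated manifold has dimension $6n$, while the leaves and these fibres each have dimension $2n$. The holonomy in the remaining directions is not controlled by that argument.

### 4.2. Property (R) does not imply (I)

The following construction is an instance of coisotropic embedding [Go].

**Lemma 6.** *Suppose $F=\ker\eta$ for a nowhere vanishing 1-form $\eta$, and suppose $\Omega$ is closed. Then the projection*
$$\mu:\big(M\times\mathbb R,\ \Omega+d(r\eta)\big)\to M$$
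*is a complete symplectic realization.*

*Proof.* Locally $\eta=e\,dw$ with $e$ nowhere zero. With the fibre coordinate $r'=er$, the form is $\Omega+dr'\wedge dw$, which is symplectic.

For a function $f$ on $M$, write $df-i_{X_f}\Omega=\lambda\,dw$. Then $X_{\mu^*f}=X_f+\lambda\,\partial_{r'}$, so $\mu$ is Poisson. Since $\lambda$ does not depend on $r'$, every compact piece of a trajectory of $X_f$ lifts from any initial point. ∎

We use the foliation of [dHL, Example 3.6]. Let $\kappa(z)=e^{-1/z}$ for $z>0$ and $\kappa(z)=0$ otherwise. Let $\vartheta$ be the angle in the $(x,y)$-plane, and put
$$M=\mathbb R^3\setminus\{(0,0,z):z\ge0\},\qquad\eta=dz-\kappa(z)\,d\vartheta,\qquad\Omega=dx\wedge dy.$$
The form $\eta$ is smooth on $M$ and satisfies $\eta\wedge d\eta=0$. The form $\Omega$ is nondegenerate on $F=\ker\eta$. These data define a Poisson structure. By Lemma 6 it satisfies (R), with fibres $\mathbb R$.

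Suppose $G$ is a Hausdorff integration of $T^*M$. By (2), $j(X)=i_X\Omega$ is a morphism $F\to T^*M$. Let $\gamma_z$ be the leafwise lift of the unit circle starting at $(1,0,z)$, and let $\ell(z)\in G$ be the development of $j(\dot\gamma_z)$.

For $z<0$ the leaf is a plane, so $\ell(z)$ is a unit by (F3). The units are closed, so $\ell(0)$ is a unit.

Fix a foliated chart at $(1,0,0)$. Arrows close enough to $\ell(0)$ are developments of short paths, by the chart $E$ in Lemma 3. So their source and target lie in the same plaque.

For small $z>0$, however, $\ell(z)$ goes from $(1,0,z)$ to $(1,0,z')$ with $z'>z$, because the height along $\gamma_z$ solves $\dot z=\kappa(z)$. These are distinct points of a short transversal, so they lie in different plaques. This contradiction shows that (I), and hence (S), fails. ∎

## 5. Proof of Theorem D

Write $G=\tilde G/K$. For a local section $\sigma$ of $K$, put $\beta=\sigma^*\omega$, $L(g)=\sigma(tg)g$ and $R(g)=g\sigma(sg)$. Multiplicativity gives
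$$L^*\omega=\omega+t^*\beta,\qquad R^*\omega=\omega+s^*\beta,\qquad(\sigma\sigma')^*\omega=\sigma^*\omega+\sigma'^*\omega. \tag{5}$$

Local inverses of $\tilde G\to G$ differ by maps of the form $R$. So $\omega$ descends to $G$ if and only if all the forms $\beta$ vanish. The descended form is then multiplicative and symplectic.

By Lemma 2, $L=R$ near the units, so $t^*\beta=s^*\beta$ there. Contracting with $\alpha^R$ gives $i_{\pi^\sharp\alpha}\beta=0$ for all $\alpha$. Together with (5), this shows that $k\mapsto(\sigma_k^*\omega)_x$ is a homomorphism
$$\pi_1(s_G^{-1}(x))\cong K_x\longrightarrow\Lambda^2\ker\pi_x^\sharp.$$
Either hypothesis at $x$ forces this homomorphism to vanish. So every $\beta$ vanishes on a dense set, and hence identically. Covers of $G$ have smaller kernels, so they are symplectic too.

For the last assertion, let $M$ be the manifold of §4.1. Take its product with symplectic $\mathbb R^{2k-2}$ and with $\mathbb R^{q-2}$ carrying the zero Poisson structure. The product has rank $2k$ and corank $q$, and it satisfies (I). A Hausdorff complete realization of the product, followed by the projection, would be one of $M$. So (R) and (S) fail. ∎

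## 6. Proof of Theorem E

The use of the identity theorem below is modelled on the classical fact that analytic foliations have Hausdorff holonomy groupoids [W].

**Flow charts.** Consider any integration of an analytic algebroid. Write $\mathrm{Fl}_\beta$ for the time-one flow of $\beta^R$. For analytic local sections $\beta_j$ and an analytic local frame $\alpha_i$, put
$$\Psi_v=\mathrm{Fl}_{\sum v^i\alpha_i}\circ\mathrm{Fl}_{\beta_m}\circ\dots\circ\mathrm{Fl}_{\beta_1},\qquad e(y,v)=\Psi_v(1_y).$$
The map $e$ is a diffeomorphism near each point $(x,0)$ of its domain. We call such a restriction a *flow chart*.

Since source fibres are connected, every arrow is $e(x,0)$ for some flow chart. For $A=T^*M$, all the sections can be chosen exact. In an analytic groupoid, flow charts are analytic.

**Part 1.** Pull back the analytic structure of $G$ along the local diffeomorphisms $\tilde G\to\hat G\to G$. Both covers become analytic groupoids, and $K$ is an analytic submanifold.

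Let $\Phi:\tilde G\to H$ integrate an analytic morphism $\varphi$ over $f$. For an analytic local section $\beta$, the map $(t,\Phi)$ relates $\beta^R$ to the analytic vector field
$$(x,h)\mapsto\big(\rho(\beta(x)),\,dR_h\,\varphi(\beta(x))\big)$$
on $\{(x,h):f(x)=t(h)\}$. Hence $\Phi$ is analytic in every flow chart.

Let $\sigma$ be a section of $K$ with connected domain. If $\Phi\circ\sigma$ is unit-valued on a nonempty open set, it is so everywhere, by the identity theorem for maps into the Hausdorff manifold $H$. So the subgroupoid $K^\Phi$ from the proof of Theorem A is open and closed, and $\Phi$ descends to $\hat G$.

**Part 2.** A Hausdorff integration acts on itself along $t$, and this action has the required properties.

Conversely, let $\mu:S\to M$ carry such an action. By (F5), $\tilde G$ exists and acts on $S$.

*Step 1: $\tilde G$ and its action are analytic.* The action groupoid $\tilde G\ltimes S$ is a source-simply connected integration of the analytic foliation $\mu^*A\subset TS$. It is therefore the monodromy groupoid of this foliation, which is analytic.

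Let $\mathrm{pr}:\tilde G\ltimes S\to\tilde G$ be the projection. Each flow chart $e$ of $\tilde G$ lifts to the analytic flow chart $\tilde e(p,v)=(e(\mu(p),v),p)$, and
$$e^{-1}\circ\mathrm{pr}\circ\tilde e=\mu\times\mathrm{id}.$$
So every $e^{-1}\circ\mathrm{pr}$ is an analytic surjective submersion. Taking analytic local sections of these maps shows that the flow charts of $\tilde G$ have analytic transition maps.

The structure maps of $\tilde G$ are then analytic, since they are induced by those of $\tilde G\ltimes S$ through analytic surjective submersions. The action is analytic because it is the target map of $\tilde G\ltimes S$.

*Step 2: a closed kernel.* Say that an analytic section $\sigma:U\to\tilde G$ of $s$ is *ineffective* if $\sigma(\mu(p))\cdot p=p$ for all $p\in\mu^{-1}(U)$. Let $K$ be the union of the images of all ineffective sections. It is a wide subgroupoid of the isotropy. It is normal, because conjugation by an analytic local bisection preserves ineffective sections.

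Let $g\in\overline K$ and $x=s(g)$. Choose an analytic local section $\tau$ of $\mu$ near $x$, and define
$$\Theta(h)=\big(s(h),\,h\cdot\tau(s(h))\big)\in M\times S.$$
By infinitesimal freeness, $\Theta$ is an immersion. So it embeds a neighbourhood $W$ of $g$ as a closed analytic submanifold of an open set $O\subset M\times S$.

The map $\Theta$ sends points of $K$ into the graph of $\tau$. Since $S$ is Hausdorff, $\Theta(g)=(x,\tau(x))$. Choose a connected open $U\ni x$ over which the graph of $\tau$ lies in $O$.

Since $g\in\overline K$, there is an ineffective section $\sigma_0:U_0\to W$ on a nonempty open set $U_0\subset U$. So the graph of $\tau$ lies in $\Theta(W)$ over $U_0$. By the identity theorem, it does so over all of $U$. Therefore
$$\sigma(y)=(\Theta|_W)^{-1}(y,\tau(y))$$
is an analytic section on $U$ that extends $\sigma_0$ and passes through $g$.

The set $\mu^{-1}(U)$ is connected, because $U$ and the fibres are. The analytic map $p\mapsto\sigma(\mu(p))\cdot p$ is the identity over $U_0$, hence on all of $\mu^{-1}(U)$. So $\sigma$ is ineffective, and $g\in K$.

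Finally, injectivity of $\Theta|_W$ gives $K\cap W\cap s^{-1}(U)=\sigma(U)$. Thus $K$ is a closed kernel whose local sections are analytic, and $\tilde G/K$ is an analytic Hausdorff integration.

**Part 3.** Property (S) gives (R) with connected fibres, by taking the target map of the source-connected component. That in turn gives (I), by (F5) and part 2.

Assume (I), with integration $G=\tilde G/K$, and give $\tilde G$ the analytic structure of part 1. Along the units, $\omega$ is determined by $\omega|_{TM}=0$ and $i_{\alpha^R}\omega=t^*\alpha$, so it is analytic there.

In a flow chart built from exact sections, the maps $\Psi_v$ are compositions of Hamiltonian flows and depend analytically on all variables. They carry $\omega_{1_y}$ to $\omega_{e(y,v)}$. So $\omega$ is analytic everywhere.

By (5), the set of $k\in K$ for which the germ $\sigma_k^*\omega$ vanishes is an open wide subgroupoid. By the identity theorem it is also closed, so it contains $\hat K$. By §5, $\omega$ descends to $\hat G$, which proves (S). ∎

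**Remark 7 (connected fibres are needed).** Construct $M\subset S^2\times\mathbb R$ as in §4.1, now with $a=1+u^2$, $V_-=\{u<-1\}$ and $V_+=\{u>1\}$.

On the saturated open sets $\{u<1\}$ and $\{u>-1\}$, the leafwise form has the closed analytic extensions $d(ah\,d\vartheta)$ and $d(a(h-1)d\vartheta)$ respectively. The disjoint union of the two realizations from Lemma 6 is an analytic Hausdorff complete realization of $M$.

Suppose there were one with connected fibres. Its total space would be connected. By the argument of §4.1, the time-one flows of $X_{\mu^*(ah)}$ and $X_{\mu^*(a(h-1))}$ are the identity over $V_-$ and $V_+$ respectively. By analyticity both are the identity everywhere.

The two fields commute, so the time-one flow of their difference $2u\,X_{\mu^*u}$ is also the identity. This is impossible near $u=0$, because $X_{\mu^*u}$ has no zeros. By Theorem E, $T^*M$ has no analytic Hausdorff integration.

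## References

* [Al] D. Álvarez, *Complete Lie algebroid actions and the integrability of Lie algebroids*, arXiv:2011.11823.
* [CF1] M. Crainic, R. L. Fernandes, *Integrability of Poisson brackets*, J. Differential Geom. 66 (2004), 71–137.
* [CF2] M. Crainic, R. L. Fernandes, *A geometric approach to Conn's linearization theorem*, Ann. of Math. 173 (2011), 1121–1139.
* [dHL] M. del Hoyo, D. López Garcia, *On Hausdorff integrations of Lie algebroids*, arXiv:2003.14364. Numbering refers to the arXiv version.
* [GL] M. Gualtieri, S. Li, *Symplectic groupoids of log symplectic manifolds*, arXiv:1206.3674.
* [Go] M. Gotay, *On coisotropic imbeddings of presymplectic manifolds*, Proc. Amer. Math. Soc. 84 (1982), 111–114.
* [MM] I. Moerdijk, J. Mrčun, *Introduction to Foliations and Lie Groupoids*, Cambridge University Press, 2003.
* [MX] K. Mackenzie, P. Xu, *Integration of Lie bialgebroids*, Topology 39 (2000), 445–467.
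* [W] H. E. Winkelnkemper, *The graph of a foliation*, Ann. Global Anal. Geom. 1 (1983), 51–75.
* [Y] J. A. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. 22 (1969), 509–512.
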